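\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\RR}{\R\otimes_\Q\R}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\ptd}[1]{\,{}^{p}\!\tau_{\leq #1}}
\newcommand{\ptu}[1]{\,{}^{p}\!\tau_{\geq #1}}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[The perverse filtration and the fundamental group]
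{The perverse filtration for the Hitchin fibration depends only on the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the perverse Leray filtration for the Hitchin morphism of a projective manifold is determined by the fundamental group of the manifold. This holds for every reductive group, in singular and in intersection cohomology, and with integral or torsion coefficients. It strengthens the theorem of de Cataldo and Maulik that the filtration on rational intersection cohomology is locally constant in families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A proper map $h:M\to B$ of complex varieties endows the cohomology of $M$ with a perverse Leray filtration. One topological space $M$ may underlie many such maps, and one can ask when the resulting filtrations agree. We give a criterion (Theorem \ref{criterion}) which involves only the behavior of the maps at infinity and is insensitive to the coefficients. We then verify it for Hitchin morphisms.

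\subsection{Perverse filtration and fundamental group}

Let $X$ be a connected projective manifold with fundamental group $\Gamma$, and let $G$ be a complex reductive group. Non-abelian Hodge theory identifies the Dolbeault moduli space $M_D(X,G)$, as a topological space, with the character variety $M_B(\Gamma,G)$. The Hitchin morphism thus defines a perverse Leray filtration $P^X$ on the cohomology of a space which depends only on $\Gamma$ and $G$.

De Cataldo and Maulik \cite[Thm.~1.1.1]{dCM} proved that, on rational intersection cohomology, $P^X$ is locally constant when $X$ moves in a smooth projective family. We remove both the family and the restriction on the coefficients.

\begin{tm}\label{main}
{\rm ({\bf The perverse filtration depends only on $\pi_1$})}
Let $X$ and $X'$ be connected projective manifolds, of any dimensions, whose fundamental groups are identified with $\Gamma$ by arbitrary isomorphisms. Then
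\[
P^X=P^{X'}
\]
on $H^\bullet(M_B(\Gamma,G),A)$ for every abelian group $A$, and on $I\!H^\bullet(M_B(\Gamma,G),A)$ when $A$ is $\Z$ or a field. Moreover, the two perverse Leray spectral sequences are isomorphic from $E_2$ on.
\end{tm}

Theorem \ref{main} is a special case of a functoriality statement, which makes sense for compact K\"ahler manifolds. Call a complex $F$ of sheaves of abelian groups on $M_B(\Gamma,G)$ \emph{$X$-admissible} if its direct image under the Hitchin map of $X$ is constructible and conic; see \S\ref{notation}. For $X$ projective, this holds for every constructible complex on $M_D(X,G)$ which is locally constant along the orbits of the scaling action.

\begin{tm}\label{funct}
{\rm ({\bf Functoriality})}
Let $X$ and $X'$ be connected compact K\"ahler manifolds with fundamental groups $\Gamma$ and $\Gamma'$. Let $\varphi:\Gamma'\to\Gamma$ be a homomorphism such that $H_2(\Gamma',\Q)\to H_2(\Gamma,\Q)$ is surjective, and let
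\[
\Phi:M=M_B(\Gamma,G)\longrightarrow M'=M_B(\Gamma',G)
\]
be the induced map. Let $F$ be $X$-admissible, let $F'$ be $X'$-admissible, and let $\Phi^*F'\to F$ be a morphism.
\begin{enumerate}
\item[(i)] The pull-back $H^\bullet(M',F')\to H^\bullet(M,F)$ maps $P^{X'}_k$ into $P^X_k$ for every $k$.
\item[(ii)] If $\varphi$ and $\Phi^*F'\to F$ are isomorphisms, then the pull-back comes from an isomorphism $(R\Gamma(M',F'),P^{X'})\simeq(R\Gamma(M,F),P^X)$ in the filtered derived category.
\end{enumerate}
\end{tm}

\begin{cor}\label{cons}
For projective manifolds, and with the coefficients of Theorem \ref{main}:
\begin{enumerate}
\item[(i)] the perverse filtration is locally constant in smooth projective families;
\item[(ii)] it is preserved by every automorphism of $\Gamma$;
\item[(iii)] every continuous map $X'\to X$ of nonzero degree, between manifolds of the same dimension, induces a filtered map on the singular cohomology of the moduli spaces.
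\end{enumerate}
\end{cor}

Part (iii) applies, for example, to the map of curves which collapses a handle. This map is not homotopic to a holomorphic one for any complex structures.

\begin{rmk}
Theorem \ref{funct} also covers spaces with no complex structure on the Betti side. For $G=GL_r$ and $X$ projective, the involutions $\rho\mapsto\bar\rho$ and $\rho\mapsto\bar\rho^\vee$ correspond to the algebraic involutions $(E,\theta)\mapsto(E^\vee,\theta^t)$ and $(E,\theta)\mapsto(E,-\theta)$. Constant sheaves on their fixed loci are admissible. Hence the perverse filtration on the cohomology of these real character varieties depends only on $\Gamma$.
\end{rmk}

\begin{rmk}
The hypothesis on $H_2$ cannot be dropped. Let $X'$ be a point, $X$ an elliptic curve and $G=GL_1$. The unit class lies in $P_0^{X'}$, while $P_0^X=0$.
\end{rmk}

\subsection{Relation to earlier work}

Local constancy was extended to rational singular cohomology in \cite{dC}. The proofs in \cite{dCM,dC} use the specialization morphism of a family containing the two manifolds.

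The $P=W$ conjecture \cite{dCHM}, in the form of \cite[Question 4.1.7]{dCM}, predicts the case of Theorem \ref{main} concerning rational intersection cohomology. It has been proved for twisted character varieties of curves for $GL_n$ \cite{MS,HMMS} and $SL_n$ \cite{dCMS,OAI}, and for punctured curves with generic local monodromies and any connected reductive group \cite{Su}. See \cite{FM} for some singular cases, and \cite{BKU,BFG} for abelian varieties and varieties with nilpotent fundamental group. These results concern rational coefficients. Our proof uses neither them, nor weights, nor the decomposition theorem. We do not prove $P=W$, and we do not give a formula for the filtration in terms of $\Gamma$. For non-projective $X$, admissibility remains a hypothesis.

Several ingredients have precedents. The passage from diverging representations to a representation over a valued field goes back to Morgan and Shalen \cite{MoS}, and we use it in the form given by Parreau \cite{Pa}. Its relation to spectral covers is the subject of \cite{KNPS}. The class $\kappa$ of \S\ref{class} is modeled on the Sah--Arnoux--Fathi invariant of a measured foliation \cite{Ar}. The link between the vanishing of that invariant and rational isotropic subspaces is familiar in surface dynamics; see also \cite{Mc}.

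\subsection{Outline}

\S\ref{notation} fixes the notation and recalls the estimates on harmonic bundles that we need.

\S\ref{corr} compares two maps $h,h'$ through the set $Z$ of limits of the rescaled pairs $(h(x),h'(x))$. Theorem \ref{criterion} says that the perverse filtrations are compatible if $Z$ meets each product of subvarieties of the two bases in at most half of its dimension.

\S\ref{class} attaches a class $\kappa\in H^2(\Gamma,\RR)$ to a representation of $\Gamma$ over a valued field.

\S\ref{infinity} deals with the Hitchin morphism. A point of $Z$ gives such a representation, and Theorem \ref{periods} computes $\kappa$ from the periods of either spectral cover. Since the tensor product is over $\Q$, the equality of the two answers forces the periods into a rational isotropic subspace. This gives the dimension bound (Proposition \ref{isotropy}). The results above are deduced in \S\ref{proofs}.

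\section{Notation}\label{notation}

\subsection{General notation}

Varieties are complex and carry the classical topology, and their dimension is the complex one. Sheaves are sheaves of abelian groups on locally compact, separable metrizable spaces of finite dimension. Complexes are bounded below, and all functors are derived. General references are \cite{BBD,KS}.

A complex on a variety is \emph{constructible} if it is bounded and its cohomology sheaves are locally constant on the strata of an algebraic Whitney stratification. We impose no finiteness on the stalks. For such a complex $L$ and each stratum $i_S:S\to B$, the complex $i_S^!L$ also has locally constant cohomology sheaves. We have $L\in\pD^{\le k}$ if every $i_S^*L$ lies in degrees $\le k-\dim S$, and $L\in\pD^{\ge k}$ if every $i_S^!L$ lies in degrees $\ge k-\dim S$. These conditions do not involve a module structure, so they give the usual middle perversity over any coefficient ring. If $h_*F$ is constructible, the perverse Leray filtration is
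\[
P_kH^\bullet(M,F)=\operatorname{Image}\big(H^\bullet(B,\ptd{k}h_*F)\to H^\bullet(M,F)\big).
\]

A \emph{cone} is a closed invariant subvariety of a vector space $\bigoplus_{i\geq1}V_i$ on which $\Gm$ acts with weight $i$ on $V_i$. We fix norms and set $|a|=\max_i\|a_i\|^{1/i}$, so that $|t\cdot a|=t|a|$ for $t>0$. A complex is \emph{conic} if its cohomology sheaves are locally constant on the orbits of $\R_{>0}$. The letter $C$ denotes constants, which may change from line to line.

\subsection{Harmonic bundles and the Hitchin map}

Let $X$ be a connected compact K\"ahler manifold with fundamental group $\Gamma$ and universal cover $\widetilde X$. We view a point $a\in\bigoplus_{i=1}^rH^0(X,\operatorname{Sym}^i\Omega^1_X)$ as a polynomial $T^r+a_1T^{r-1}+\dots+a_r$. Let $B(X)$ be the cone of those $a$ which at each $x\in X$ are of the form $\prod(T-\lambda_i)$ with $\lambda_i\in T_x^*X$. This is the spectral base of \cite{CN}.

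\begin{fact}\label{harm}
{\rm ({\bf Harmonic metrics}; \cite{Co}, \cite[\S\S1--2]{Si92}, \cite[\S7]{Si94})}
A semisimple representation $\rho:\Gamma\to GL_r(\C)$ admits an equivariant energy minimizing map $k$ from $\widetilde X$ to the symmetric space of Hermitian norms on $\C^r$. The flat connection decomposes as $\nabla+\theta+\theta^\dagger$, with $\nabla$ unitary and $\theta$ of type $(1,0)$, and
\[
\bar\partial_\nabla\theta=0,\qquad \partial_\nabla\theta=0,\qquad \theta\wedge\theta=0,\qquad F_\nabla+[\theta,\theta^\dagger]=0.
\]
These equations persist under holomorphic pull-back, and $|dk|$ is a constant multiple of $|\theta|$. The Hitchin map $h(\rho)=\det(T-\theta)$ is a continuous proper map $M_B(\Gamma,GL_r)\to B(X)$.
\end{fact}

\begin{fact}\label{simpson}
{\rm ({\bf Simpson's estimate}; \cite[Lemma 2.7]{Si92}, \cite[Prop.~2.1]{Mo})}
There is a constant $C=C(X,r)$ such that $\sup_X|\theta|\le C(1+|h(\rho)|)$.
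\end{fact}

The second reference proves the estimate on a disk, and one applies it to the lines in finitely many coordinate balls.

Fix an embedding $G\subseteq GL_r$. The map $M_B(\Gamma,G)\to M_B(\Gamma,GL_r)$ is finite \cite{Vi}. We denote the composite $M_B(\Gamma,G)\to B(X)$ again by $h$, and we use it to define admissibility and $P^X$.

\begin{fact}\label{proj}
{\rm ({\bf The projective case}; \cite[\S\S6, 9]{Si94})}
If $X$ is projective, the non-abelian Hodge correspondence is a homeomorphism from $M_B(\Gamma,G)$ to the quasi-projective variety $M_D(X,G)$. On the latter, $h$ is a proper $\Gm$-equivariant morphism.
\end{fact}

In this case $h$ factors through the image of the Hitchin morphism for $G$. The resulting map from this image to $B(X)$ is an equivariant map of cones with only the origin over the origin, so it is finite. Finite direct images are $t$-exact. Hence $P^X$ is the filtration studied in \cite{dCM}.

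\begin{lm}\label{growth}
Let $X,X'$ be connected compact K\"ahler manifolds with Hitchin maps $h,h'$, let $\varphi:\Gamma'\to\Gamma$ be any homomorphism of their fundamental groups, and let $\Phi$ be the induced map. Then $|h'(\Phi(\rho))|\le C(1+|h(\rho)|)$.
\end{lm}

\begin{proof}
Put $R=1+|h(\rho)|$. By Fact \ref{simpson}, the elements of a finite symmetric generating set of $\Gamma'$ act through $\rho\circ\varphi$ with operator norm at most $e^{CR}$, for the harmonic norm at the base point. The same bound holds for the induced norm $k_0$ on the semisimplification $\Phi(\rho)$.

Triangulate $X'$, send the vertices of $\widetilde X'$ equivariantly to the orbit of $k_0$, and extend by geodesic coning. As the target is nonpositively curved, this map is $CR$-Lipschitz. The harmonic map has no more energy, so $\|\theta'\|_{L^2}\le CR$. Finally, homogeneity on the finite dimensional space of symmetric differentials gives $\|a_i'\|^{2/i}\le C\int_{X'}|a_i'|^{2/i}\le C\|\theta'\|^2_{L^2}$ for $a'=h'(\Phi(\rho))$.
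\end{proof}

\section{Perverse filtration and correspondences}\label{corr}

The goal of this section is Theorem \ref{criterion}. The correspondences to which we apply it are only known to be closed subsets, so we assume no regularity beyond a bound on their dimension.

\subsection{Semismall correspondences}

Let $B$ and $B'$ be cones.

\begin{defi}
A subset $Z\subseteq B\times B'$ is \emph{semismall} if, for all closed subvarieties $T\subseteq B$ and $T'\subseteq B'$, the set $Z\cap(T\times T')$ lies in a countable union of real submanifolds of the ambient space, of real dimension at most $\dim T+\dim T'$.
\end{defi}

The diagonal of $B\times B$ is an example. The inequality is of the kind that defines semismall maps and allowable chains \cite{GM}.

Let $Z$ be closed, with projections $p:Z\to B$ and $p':Z\to B'$, and assume that $p$ is proper. Set $Q_Z=p_*p'^*$. Pull-back to $Z$ gives a natural morphism
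\begin{equation}\label{unit}
R\Gamma(B',L')\longrightarrow R\Gamma(B,Q_ZL').
\end{equation}

\begin{pr}\label{lift}
{\rm ({\bf Lifting to the truncations})}
Assume that $Z$ is semismall. If $L'\in\pD^{\le k}(B')$ and $L\in\pD^{\ge k+1}(B)$, then $\Hom(Q_ZL',L)=0$. Consequently, for $K,K'$ constructible, each morphism $f:Q_ZK'\to K$ has unique lifts
\[
f_k:Q_Z\ptd{k}K'\longrightarrow\ptd{k}K,
\]
and these are compatible as $k$ varies.
\end{pr}

\begin{proof}
By adjunction, the group is $\Hom(p'^*L',p^!L)$. Choose stratifications adapted to $L$ and $L'$. Let $S,S'$ be strata, of dimensions $s,s'$, and let $\iota:Z_0=Z\cap(S\times S')\to Z$ be the inclusion. The complex $p'^*L'$ is a finite iterated extension of the complexes $\iota_!\iota^*p'^*L'$, and $\iota^*p'^*L'$ lies in degrees $\le k-s'$. It is thus enough to show that $\iota^!p^!L$ lies in degrees $\ge k+1-s'$.

By the countable sum theorem \cite[Ch.~III]{HW}, the space $Z_0$ has topological dimension at most $s+s'$. Hence $R\Gamma_c(U,\Z)$ lies in degrees $\le s+s'$ for every open $U\subseteq Z_0$. Let $c$ denote the map from any space to a point. For an abelian group $A$ we have $R\Gamma(U,c^!A)=R\Hom(R\Gamma_c(U,\Z),A)$. Therefore $c_{Z_0}^!A$ lies in degrees $\ge-s-s'$.

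Let $p_0:Z_0\to S$ be the projection. A locally constant sheaf $\m L$ on $S$ is locally of the form $c_S^!A[-2s]$. Thus $p_0^!\m L$ is locally $c_{Z_0}^!A[-2s]$, and lies in degrees $\ge s-s'$. Since $i_S^!L$ has locally constant cohomology in degrees $\ge k+1-s$, the complex $\iota^!p^!L=p_0^!i_S^!L$ lies in degrees $\ge k+1-s'$.

Now take $L'=\ptd{k}K'$. The vanishing for $L=\ptu{k+1}K$ gives the existence of $f_k$, and the vanishing for $L[-1]$ gives its uniqueness. For the same reason, $f$ has only one lift $Q_Z\ptd{k}K'\to\ptd{k+1}K$. This gives the compatibility.
\end{proof}

\subsection{Specialization at infinity}

Let $h:M\to B$ and $h':M'\to B'$ be proper continuous maps to cones. Let $\Phi:M\to M'$ be a continuous map such that
\begin{equation}\label{bound}
|h'(\Phi(x))|\le C(1+|h(x)|).
\end{equation}
The \emph{correspondence at infinity} is the closed set $Z\subseteq B\times B'$ of all limits
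\[
\lim_n\big(R_n^{-1}\cdot h(x_n),\ R_n^{-1}\cdot h'(\Phi(x_n))\big),\qquad x_n\in M,\quad R_n\to\infty.
\]
By \eqref{bound}, it is proper over $B$. We write $ZZ^t\subseteq B\times B$ for the image of $Z\times_{B'}Z$, and $Z^tZ\subseteq B'\times B'$ for the image of $Z\times_BZ$.

\begin{tm}\label{criterion}
Let $F,F'$ be complexes on $M,M'$ such that $K=h_*F$ and $K'=h'_*F'$ are constructible and conic, and let $\Phi^*F'\to F$ be a morphism. Assume that $Z$ is semismall.
\begin{enumerate}
\item[(i)] The pull-back $H^\bullet(M',F')\to H^\bullet(M,F)$ preserves the perverse Leray filtrations.
\item[(ii)] Assume also that $\Phi$ is a homeomorphism whose inverse satisfies the analogue of \eqref{bound}, that $\Phi^*F'\to F$ is an isomorphism, and that $ZZ^t$ and $Z^tZ$ are semismall. Then the pull-back comes from an isomorphism in the filtered derived category.
\end{enumerate}
\end{tm}

\begin{proof}
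We use a variant at infinity of the specialization functor of Sato and Verdier. For a cone $W$, let $\mu:W\times(0,\infty)\to W$ be the map $(w,t)\mapsto t^{-1}\cdot w$. Let $j$ and $i$ be the inclusions of $W\times(0,\infty)$ and $W\times\{0\}$ in $W\times[0,\infty)$. Put $\nu=i^*j_*\mu^*$. There is a natural morphism $R\Gamma(W,E)\to R\Gamma(W,\nu E)$.

If $E$ is conic, then $\mu^*E$ is the pull-back of its restriction to $t=1$ under the projection to $W$ \cite[Prop.~3.7.2]{KS}. Thus $\nu E=E$, and the morphism above is the identity.

If $q$ is an equivariant map of cones, then $q_*$ commutes with $j_*$. It also commutes with $\mu^*$, because $\mu$ is a projection up to a homeomorphism. Base change for $i^*$ gives a morphism $\nu q_*E\to q_*\nu E$, compatible with the morphisms from $R\Gamma(W,E)$. It is an isomorphism if $q\times\mathrm{id}$ is proper on the closure of $\mu^{-1}(\operatorname{supp}E)$.

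Apply this to $W=B\times B'$ and $E=(h,h'\Phi)_*F$. The complex $\m K=\nu E$ is supported on $Z$. On $\mu^{-1}(\operatorname{supp}E)$ we have $|a'|\le C(t+|a|)$, so the properness condition holds for the projection to $B$. Using $K'\to(h'\Phi)_*F$ for the other projection, we obtain
\[
K=\nu K\xrightarrow{\ \simeq\ }p_*\m K,\qquad K'=\nu K'\longrightarrow p'_*\m K.
\]
The second arrow is adjoint to a morphism $p'^*K'\to\m K$. Applying $p_*$ gives $f:Q_ZK'\to K$. By the compatibilities just noted, the composite of \eqref{unit} with $R\Gamma(f)$ is the pull-back $R\Gamma(M',F')\to R\Gamma(M,F)$. Proposition \ref{lift} lifts it to a compatible system of morphisms
\begin{equation}\label{tower}
R\Gamma(B',\ptd{k}K')\longrightarrow R\Gamma(B,\ptd{k}K).
\end{equation}
This proves (i).

In (ii) the situation is symmetric. Thus $K'\simeq p'_*\m K$, and with $Q'=p'_*p^*$ we get $f':Q'K\to K'$ and its lifts $f'_k$. Let $Z''$ be the union of $ZZ^t$ and the diagonal. It is closed, semismall, and proper over both factors. By proper base change, $Q_ZQ'$ is the push-pull functor of $Z\times_{B'}Z$. Pull-back along $Z\times_{B'}Z\to Z''$ and along the diagonal $B\to Z''$ gives natural transformations
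\[
\epsilon:Q_{Z''}\to Q_ZQ',\qquad\delta:Q_{Z''}\to\mathrm{id},
\]
both compatible with \eqref{unit}.

We claim that $f\circ Q_Z(f')\circ\epsilon=\delta$ on $K$. Under base change, the counit $p'^*p'_*\to\mathrm{id}$ is the restriction to the diagonal $Z\to Z\times_{B'}Z$. By its naturality, $f\circ Q_Z(f')$ is this restriction $Q_ZQ'K\to p_*p^*K$ followed by the counit $p_*p^*p_*\m K\to p_*\m K$. Its composite with $\epsilon$ is therefore $\delta$ followed by $K\to p_*p^*K\to K$. The last two arrows compose to the identity, by the triangle identity for $(p^*,p_*)$. This proves the claim.

Uniqueness of lifts for $Z''$ now gives $f_k\circ Q_Z(f'_k)\circ\epsilon=\delta$ on $\ptd{k}K$. Hence \eqref{tower} has a right inverse, which by symmetry is also a left inverse. A compatible system of isomorphisms between finite towers gives an isomorphism in the filtered derived category.
\end{proof}

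\section{A characteristic class over valued fields}\label{class}

In this section, $\K$ is a field of characteristic zero with a non-archimedean absolute value, and $V$ is a $\K$-vector space of dimension $r$.

\subsection{Split norms}

A norm $u$ on $V$ is \emph{split} by a basis $e=(e_1,\dots,e_r)$ if $u(\sum c_ie_i)=\max|c_i|u(e_i)$. The norms split by $e$ form an \emph{apartment} $\A(e)\simeq\R^r$, with coordinates $x_i=\log u(e_i)$. The apartment is \emph{adapted} to a flag if each subspace of the flag is spanned by a subset of $e$. The next lemma collects standard properties of the Goldman--Iwahori space of norms \cite{GI}. We include the short proofs.

\begin{lm}\label{apart}
\leavevmode
\begin{enumerate}
\item[(a)] The set $\A(e)\cap\A(f)$ is closed and convex in $\A(e)$. On it, the two coordinate systems differ by a fixed permutation and a fixed translation.
\item[(b)] Every apartment is covered by finitely many apartments adapted to a given complete flag.
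\item[(c)] Finitely many apartments adapted to the same complete flag have a common point.
\end{enumerate}
\end{lm}

\begin{proof}
Write $f_i=\sum g_{ij}e_j$. Choose a permutation $w$ with $\prod|g_{i,w(i)}|\ge|\det g|$. For $u\in\A(e)$ we have $u(f_i)\ge|g_{i,w(i)}|\,u(e_{w(i)})$, hence
\begin{equation}\label{had}
\prod u(f_i)\ge|\det g|\prod u(e_j).
\end{equation}
Equality holds if and only if $f$ splits $u$. Indeed, if $f$ splits $u$, we may exchange the two bases. Conversely, assume equality. Replacing $f_k$ by $v=\sum c_if_i$ in \eqref{had} gives $u(v)\ge|c_k|u(f_k)$.

Thus $\A(e)\cap\A(f)$ is the zero set of the nonnegative convex function
\[
\sum_i\max_j(\log|g_{ij}|+x_j)-\sum_jx_j-\log|\det g|.
\]
On this set $u(f_i)=|g_{i,w(i)}|\,u(e_{w(i)})$ for every $i$. This proves (a).

Let $V_\bullet$ be a complete flag and let $u\in\A(e)$. Let $f_1=\sum c_je_j$ span $V_1$, and choose $j_1$ maximizing $|c_j|u(e_j)$. By the criterion above, replacing $e_{j_1}$ with $f_1$ gives a basis which splits $u$. Next, let $f_2$ span the line $V_2\cap\langle e_j:j\ne j_1\rangle$, and continue in the same way. The resulting adapted apartment contains $u$ and depends only on $(j_1,\dots,j_r)$. This proves (b).

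In (c), the bases are triangular with respect to one of them. Equality then holds in \eqref{had} for $x_1\ll x_2\ll\dots\ll x_r$.
\end{proof}

For a subspace $W\subseteq V$, let $\m F(V,W)$ be the simplicial complex whose simplices are the finite sets of norms lying in one apartment adapted to $W$. Put $\m F(V)=\m F(V,0)$.

\begin{lm}\label{acyclic}
The complex $\m F(V,W)$ is acyclic.
\end{lm}

\begin{proof}
Write $\Delta(\A)$ for the complex of all finite subsets of a set $\A$. Any cycle lies in $\Delta(\A_1)\cup\dots\cup\Delta(\A_m)$ for some apartments $\A_l$ adapted to $W$. Fix a complete flag through $W$, and cover the $\A_l$ by finitely many apartments $\A'_j$ adapted to it. By Lemma \ref{apart}(c), the union of the $\Delta(\A_j')$ is a simplicial cone.

Now attach the $\Delta(\A_l)$ one at a time. Each is attached along the union of the $\Delta(\A_l\cap\A)$, where $\A$ runs through the apartments already present. By the nerve theorem, this union has the homotopy type of the nerve of the family $\{\A_l\cap\A\}$. That family is a finite cover of $\A_l\simeq\R^r$ by closed convex sets, so its nerve is contractible. The final union is therefore acyclic, and the cycle bounds in it.
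\end{proof}

\subsection{The class $\kappa$}

For an ordered triple of norms in one apartment, set
\begin{equation}\label{sigma}
\sigma(u_0,u_1,u_2)=\sum_{i=1}^r\big(x_i(u_1)-x_i(u_0)\big)\otimes\big(x_i(u_2)-x_i(u_1)\big)\in\RR.
\end{equation}
By Lemma \ref{apart}(a), this does not depend on the apartment. It is invariant under $GL(V)$. On each apartment it is a sum of cup squares of $1$-cocycles, so it is a $2$-cocycle on the ordered chain complex $C_\bullet(\m F(V))$.

Let $\rho:\Gamma\to GL(V)$ be a representation. By Lemma \ref{acyclic}, $C_\bullet(\m F(V))$ is a resolution of $\Z$ by $\Gamma$-modules. A free resolution maps to it, uniquely up to homotopy. Pulling back $\sigma$ defines a class
\[
\kappa(\rho)\in H^2(\Gamma,\RR),
\]
which is natural in $\Gamma$.

\begin{pr}\label{kappa}
\leavevmode
\begin{enumerate}
\item[(a)] The class $\kappa(\rho)$ depends only on the function $\tr\rho$.
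\item[(b)] Let $Y$ be a simplicial complex, $\widetilde Y\to Y$ a principal $\Gamma$-bundle, and $u:\widetilde Y\to\m F(V)$ an equivariant simplicial map. Then $u^*\sigma$ represents the pull-back of $\kappa(\rho)$ to $H^2(Y,\RR)$.
\end{enumerate}
\end{pr}

\begin{proof}
Let $W\subseteq V$ be an invariant subspace. Taking induced norms gives equivariant simplicial maps from the acyclic complex $\m F(V,W)$ to $\m F(V)$, $\m F(W)$ and $\m F(V/W)$. The pull-backs of the cocycles satisfy $\sigma_V=\sigma_W+\sigma_{V/W}$. Hence $\kappa$ is additive in exact sequences and depends only on the semisimplification. In characteristic zero, the latter is determined by the trace.

In (b), the chains of $\widetilde Y$ form a complex of free $\Gamma$-modules. Any two equivariant, augmentation preserving chain maps from it to $C_\bullet(\m F(V))$ are homotopic. One such map is induced by $u$, and another factors through a free resolution of $\Z$.
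\end{proof}

\section{The Hitchin morphism at infinity}\label{infinity}

Let $X$ be a connected compact K\"ahler manifold of dimension $d$, with K\"ahler form $\omega$ and fundamental group $\Gamma$.

\subsection{Parallel transport for large Higgs fields}\label{wkbsec}

\begin{defi}
A \emph{splitting} of $a\in B(X)$ consists of a nonempty compact complex manifold $Y$, a holomorphic map $\pi:Y\to X$ which is \'etale on a dense open set, and holomorphic $1$-forms $\lambda_1,\dots,\lambda_r$ on $Y$ with $\pi^*a=\prod(T-\lambda_i)$. We put $\alpha_i=-2\re\lambda_i$.
\end{defi}

Splittings exist by Lemma \ref{family} below. The forms $\lambda_i$ are closed: for $d\ge2$ this follows from $\int_Yd\lambda_i\wedge d\bar\lambda_i\wedge\pi^*\omega^{d-2}=0$. The maps
\begin{equation}\label{onto}
H_2(Y,\Q)\longrightarrow H_2(X,\Q)\longrightarrow H_2(\Gamma,\Q)
\end{equation}
are surjective, the first because $\pi$ has positive degree and the second by Hopf's theorem.

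Until the end of \S\ref{persec}, we fix semisimple representations $\rho_n:\Gamma\to GL_r(\C)$ and real numbers $R_n\to\infty$ with
\[
R_n^{-1}\cdot h(\rho_n)\longrightarrow a.
\]
We also fix a splitting of $a$, and pull back the harmonic metrics $k_n$ and the Higgs fields $\theta_n$ to $\widetilde Y=Y\times_X\widetilde X$. By Fact \ref{simpson}, $|\theta_n|\le CR_n$. In particular, $k_n$ is $CR_n$-Lipschitz.

\begin{lm}\label{flat}
In local holomorphic coordinates, and uniformly for tangent vectors $\xi$ in a compact set,
\[
|\nabla\theta_n|=o(R_n^2),\qquad\big|[\theta_n(\xi),\theta_n(\xi)^\dagger]\big|=o(R_n^2).
\]
\end{lm}

\begin{proof}
Since $\bar\partial_\nabla\theta_n=\partial_\nabla\theta_n=0$, the tensor $\nabla\theta_n$ is symmetric and complex bilinear. By polarization, it is enough to work on a complex line through the given point.

Rescale its coordinate by $R_n$. We obtain a harmonic bundle on a disk of radius $L\ge R_n/C$, with Higgs field $f\,dz$ and $|f|\le C$. The equations of Fact \ref{harm} give
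\[
\partial_z\partial_{\bar z}|f|^2=e,\qquad\text{where}\quad e=|\nabla_zf|^2+|[f,f^\dagger]|^2.
\]
Jensen's formula for the bounded subharmonic function $|f|^2$ yields $\int_{|z|<1}e\le C/\log L$. The metric is a harmonic map with bounded differential into a homogeneous space, so interior elliptic estimates bound all its derivatives on the unit disk. Hence $e$ is uniformly Lipschitz there, and $e(0)\to0$ uniformly. Undoing the rescaling gives the lemma.
\end{proof}

Given Hermitian norms $k,k'$ on $\C^r$, choose a $k$-orthonormal basis $e$ which is $k'$-orthogonal. Let $\vec d(k,k')\in\R^r$ be the list of the numbers $\log k'(e_i)$ in decreasing order.

The next lemma is a form of the Hitchin WKB estimate proposed in \cite{KNPS}. Sharper versions on curves are due to Mochizuki \cite{Mo} and to Sagman and Smillie \cite{SS}. We need only the leading term, for which there is a direct argument.

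\begin{lm}\label{wkb}
Let $\gamma:[0,1]\to\widetilde Y$ be a smooth path. Assume that for each $i<r$, either $\lambda_i=\lambda_{i+1}$ near $\gamma$, or $\alpha_i(\gamma')>\alpha_{i+1}(\gamma')$ on $(0,1]$. Then
\[
R_n^{-1}\,\vec d\big(k_n(\gamma(0)),k_n(\gamma(1))\big)\longrightarrow\Big(\int_\gamma\alpha_1,\dots,\int_\gamma\alpha_r\Big).
\]
\end{lm}

\begin{proof}
By the Lipschitz bound, removing $[0,\eta)$ from the path changes both sides by $O(\eta)$. We may thus assume that the strict inequalities hold on $[0,1]$.

In a $\nabla$-parallel unitary frame, flat sections satisfy $v'=R_nH_n(s)v$, where $H_n=-R_n^{-1}(\theta_n+\theta_n^\dagger)(\gamma')$ is Hermitian and bounded. By Lemma \ref{flat}, we have $H_n'=o(R_n)$, and the bounded matrices $R_n^{-1}\theta_n(\gamma')$ are asymptotically normal. Hence the eigenvalues of $H_n$ converge uniformly to the $\alpha_i(\gamma')$.

Let $T_n$ be the parallel transport. Put
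\[
s_n(l)=R_n^{-1}\log\|{\textstyle\bigwedge^l}T_n\|,\qquad s(l)=\int_\gamma(\alpha_1+\dots+\alpha_l).
\]
We must show that $s_n(l)\to s(l)$ for $0\le l\le r$. Gr\"onwall's inequality gives $s_n(l)\le s(l)+o(1)$, and the convergence is clear for $l=0,r$.

Suppose that $\alpha_l(\gamma')>\alpha_{l+1}(\gamma')$. The top eigenvalue $m_n$ of $H_n$ on $\bigwedge^l\C^r$ is then simple, with a gap bounded below by some $c>0$. Its spectral projection $\Pi_n$ has derivative $o(R_n)$. For a solution $v$ in $\bigwedge^l\C^r$, put $y=\Pi_nv$ and $z=v-y$. Then
\begin{align*}
\tfrac12(|y|^2)'&=R_nm_n|y|^2+o(R_n)|v|^2,\\
\tfrac12(|z|^2)'&\le R_n(m_n-c)|z|^2+o(R_n)|v|^2.
\end{align*}
Start with $z=0$ and $y\ne0$. For large $n$, the inequality $|z|\le|y|$ persists, so that $(\log|y|)'=R_n(m_n+o(1))$. Thus $s_n(l)\to s(l)$.

Between two consecutive indices treated so far, $s$ is affine and $s_n$ is concave. This gives the lower bound for the remaining $l$.
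\end{proof}

\subsection{The class $\kappa$ and the periods}\label{persec}

Fix a nonprincipal ultrafilter $\m U$ on $\mathbb N$. For a sequence $z=(z_n)$ of complex numbers, put $|z|=\lim_{\m U}|z_n|^{1/R_n}$. The sequences with $|z|<\infty$, modulo those with $|z|=0$, form a field $\K$ of characteristic zero with a non-archimedean absolute value; cf.~\cite{Pa}.

Conjugate $\rho_n$ so that $k_n$ is the standard norm at the base point of $\widetilde X$. By the Lipschitz bound, the $\rho_n$ define a representation $\rho:\Gamma\to GL_r(\K)$, with
\begin{equation}\label{trace}
\tr\rho(g)=(\tr\rho_n(g))_n.
\end{equation}
For $y\in\widetilde Y$, the formula $u_y(v)=\lim_{\m U}k_n(y)(v_n)^{1/R_n}$ defines an ultrametric norm on $\K^r$. The map $y\mapsto u_y$ is equivariant, and $u_y(v)$ is continuous in $y$.

\begin{lm}\label{diamond}
Let $y_-,y,y_+\in\widetilde Y$. Suppose that the limits of $R_n^{-1}\vec d$ for the pairs $(y_-,y)$, $(y,y_+)$ and $(y_-,y_+)$ are $b$, $b'$ and $b+b'$. Let $e^n$ be a basis which is orthonormal for $k_n(y_-)$ and orthogonal, with decreasing lengths, for $k_n(y_+)$. Then the resulting basis $e$ of $\K^r$ splits $u_y$, and $\log u_y(e_i)=b_i$.
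\end{lm}

\begin{proof}
For $I\subseteq\{1,\dots,r\}$, let $N(I)$ be the $\m U$-limit of $R_n^{-1}$ times the logarithm of the $k_n(y)$-norm of $\bigwedge_{i\in I}e_i^n$. Comparison with $k_n(y_-)$ gives $N([1,i])\le b_1+\dots+b_i$, with equality for $i=r$. Comparison with $k_n(y_+)$, using the smallest singular values, gives
\[
N([i,r])+\sum_{j\ge i}b'_j\le\sum_{j\ge i}(b_j+b_j').
\]
Koteljanskii's inequality for principal minors of a Gram matrix \cite[\S7.8]{HJ} gives
\[
N(\{i\})+N([1,r])\le N([1,i])+N([i,r]).
\]
Therefore $\log u_y(e_i)=N(\{i\})\le b_i$. For $v=\sum c_je_j$, apply Hadamard's inequality to the list obtained from $e^n$ by putting $v_n$ in position $i$. It gives
\[
\log u_y(v)\ge\log|c_i|+N([1,r])-\sum_{j\ne i}N(\{j\})\ge\log|c_i|+b_i.
\]
The ultrametric inequality completes the proof.
\end{proof}

\begin{pr}\label{pieces}
{\rm ({\bf The limit map is piecewise flat})}
The manifold $Y$ is covered by finitely many compact subanalytic sets $D$, each contained in a coordinate ball, with the following property. After lifting the ball to $\widetilde Y$, the map $u$ sends $D$ into one apartment, and its coordinates are the restrictions to $D$ of primitives of $\alpha_1,\dots,\alpha_r$.
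\end{pr}

\begin{proof}
By compactness, it suffices to cover a neighborhood of a given point $y_-$. Let $x_i$ be the primitive of $\alpha_i$ vanishing at $y_-$ on a coordinate ball. If $\lambda_i\ne\lambda_j$ on the ball, then $x_i-x_j$ is a nonzero real analytic function. By real analytic resolution \cite[Cor.~4.9]{BM}, there is a proper surjective analytic map $\beta$ from a manifold to the ball such that the pull-back of each of these differences is locally a monomial times a unit.

Take such coordinates $t=(t_1,\dots,t_m)$ centered at a point of $\beta^{-1}(y_-)$. For $\lambda_i\neq\lambda_j$, write $(x_i-x_j)\circ\beta=t^{\ell}U$, with $U$ a unit. Here $\ell\ne0$, because the function vanishes at the origin. Consider one open orthant; after changing signs, it is the positive one. Near the origin, the signs of the differences are constant on it, and we order the indices so that $x_1\ge\dots\ge x_r$ there.

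Let $\eta$ be small, let $t^+=(\eta,\dots,\eta)$, and let $t\in(0,\eta/2)^m$. Parametrize the segments $[0,t]$, $[t,t^+]$ and $[0,t^+]$ affinely by $[0,1]$. Away from the origin, the logarithmic derivative of each coordinate along each segment is at least $1/2$, while that of $|U|$ is $O(\eta)$. So for $i<j$, each nonzero difference $x_i-x_j$ has positive derivative on the three segments, except possibly at the origin.

Lemma \ref{wkb} thus applies to their images. With $y=\beta(t)$ and $y_+=\beta(t^+)$, the three limits are $x(y)$, $x(y_+)-x(y)$ and $x(y_+)$. By Lemma \ref{diamond}, the norm $u_y$ has coordinates $x_i(y)$ in an apartment which does not depend on $t$. By continuity, this remains true on $D=\beta([0,\eta/2]^m)$.

Finitely many such cubes cover a neighborhood of the compact set $\beta^{-1}(y_-)$. As $\beta$ is proper and surjective, their images cover a neighborhood of $y_-$.
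\end{proof}

In the next statement, the cup product is the one with values in the tensor product of the coefficients, $H^1(Y,\R)\times H^1(Y,\R)\to H^2(Y,\RR)$.

\begin{tm}\label{periods}
{\rm ({\bf The period formula})}
For every splitting of $a$, we have
\[
\kappa(\rho)|_Y=\sum_{i=1}^r[\alpha_i]\cup[\alpha_i]\quad\text{in }H^2(Y,\RR).
\]
\end{tm}

\begin{proof}
Choose a subanalytic triangulation of $Y$ compatible with the sets of Proposition \ref{pieces} \cite[Prop.~8.2.5]{KS}. Each closed simplex lies in one of these sets. The values of $u$ at the vertices thus define an equivariant simplicial map $\widetilde Y\to\m F(\K^r)$. By \eqref{sigma},
\[
(u^*\sigma)(v_0,v_1,v_2)=\sum_i\Big(\int_{[v_0,v_1]}\alpha_i\Big)\otimes\Big(\int_{[v_1,v_2]}\alpha_i\Big).
\]
This is the Alexander--Whitney formula for $\sum[\alpha_i]\cup[\alpha_i]$. We conclude by Proposition \ref{kappa}(b).
\end{proof}

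\subsection{The dimension estimate}

The nondegeneracy in the next lemma is a version of the positivity of the special K\"ahler metric on a Hitchin base. We need it along arbitrary subvarieties, including those contained in the discriminant.

\begin{lm}\label{family}
Every closed analytic subset $T\subseteq B(X)$ is a countable union of contractible, locally closed complex submanifolds $S$ with the following properties.
\begin{enumerate}
\item[(a)] There is a smooth proper family $\m Y\to S$ of splittings $Y_a$ of the points $a\in S$. Identify its fibers topologically with one fiber $Y$. Then the period map
\[
\operatorname{per}:S\to H^1(Y,\R)^r,\qquad a\mapsto([\alpha_i])_i,
\]
is real analytic.
\item[(b)] For $c\in H_2(Y,\R)$, put $q_c(v,w)=\sum_i\langle v_i\cup w_i,c\rangle$. There is a class $c$ for which the $2$-form $\operatorname{per}^*q_c$ is nondegenerate on $S$.
\end{enumerate}
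\end{lm}

\begin{proof}
We argue by induction on $\dim T$, and may assume that $T$ is irreducible. The tuples $(a,x,\lambda_1,\dots,\lambda_r)$ with $\lambda_i\in T^*_xX$ and $a(x)=\prod(T-\lambda_i)$ form an analytic space which is finite and surjective over $T\times X$. Let $\m Y$ be a resolution of an irreducible component which surjects onto $T\times X$. Away from a nowhere dense closed analytic subset of $T$, the space $T$ is smooth, the map $\m Y\to T$ is a proper submersion, and $\m Y\to T\times X$ is \'etale on a dense open subset of each fiber. Apply the induction to the exceptional subset, and cover its complement by countably many coordinate balls $S$.

The tautological form on $T^*X$ gives holomorphic $1$-forms $\lambda_i$ on the total space $\m Y$. Their periods on the fibers are holomorphic functions on $S$. This proves (a).

Let $\xi\in T_aS$. By Cartan's formula, the derivative of $[\lambda_i|_{Y_a}]$ in the direction $\xi$ is the class of
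\[
\dot\lambda_i=(\iota_{\tilde\xi}\,d\lambda_i)|_{Y_a},
\]
where $\tilde\xi$ is a smooth lift of $\xi$. Since $d\lambda_i$ vanishes on the fibers, this form is independent of the lift, even locally. Using local holomorphic lifts, we see that it is holomorphic and depends $\C$-linearly on $\xi$.

On the \'etale locus, we may take the lift with $\pi_*\tilde\xi=0$. There, $\dot\lambda_i$ is the derivative of the root $\lambda_i$ at a fixed point of $X$. If all the $\dot\lambda_i$ vanish, then the derivative of $a=\prod(T-\lambda_i)$ vanishes, that is, $\xi=0$.

Let $c$ be Poincar\'e dual to $\pi^*\omega^{d-1}$. For $\xi\ne0$ we obtain
\[
(\operatorname{per}^*q_c)(\sqrt{-1}\,\xi,\xi)=4\sum_i\int_{Y_a}\re\dot\lambda_i\wedge\im\dot\lambda_i\wedge\pi^*\omega^{d-1}>0.
\]
This proves (b).
\end{proof}

We say that $a\in B(X)$ \emph{represents} $\kappa\in H^2(\Gamma,\RR)$ if $\kappa|_Y=\sum[\alpha_i]\cup[\alpha_i]$ for every splitting of $a$. By \eqref{onto}, a point represents at most one class.

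\begin{pr}\label{isotropy}
Let $X$, $X'$ and $\varphi$ be as in Theorem \ref{funct}. Let $\m R(\varphi)\subseteq B(X)\times B(X')$ be the set of pairs $(a,a')$ such that, for some $\kappa$, the point $a$ represents $\kappa$ and $a'$ represents $\varphi^*\kappa$. Then $\m R(\varphi)$ is semismall.
\end{pr}

\begin{proof}
It is enough to work on a product $S\times S'$ of manifolds given by Lemma \ref{family}. Let
\[
\m C\subseteq H_2(Y,\Q)\oplus H_2(Y',\Q)
\]
be the space of pairs $(c,c')$ with the same image in $H_2(\Gamma,\Q)$. By \eqref{onto} and the hypothesis on $\varphi$, it surjects onto both summands. Each such pair defines an alternating form $q=q_c\oplus(-q_{c'})$ on
\[
L=H^1(Y,\Q)^r\oplus H^1(Y',\Q)^r.
\]
Let $\operatorname{Per}:S\times S'\to L_\R$ be the product of the two period maps.

Take $(a,a')\in\m R(\varphi)\cap(S\times S')$. Write $\operatorname{Per}(a,a')=\sum_kp_ke_k$, where $e_k\in L$ and the real numbers $p_k$ are linearly independent over $\Q$. The classes $\kappa|_Y$ and $\varphi^*\kappa|_{Y'}$ take the same value on $c$ and on $c'$. This says that
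\[
\sum_{k,l}q(e_k,e_l)\,p_k\otimes p_l=0\quad\text{in }\RR.
\]
Hence $q(e_k,e_l)=0$ for all $k,l$. The span $N\subseteq L$ of the $e_k$ is therefore isotropic for all the forms $q$.

There are countably many such rational subspaces $N$. For each of them, $\operatorname{Per}^{-1}(N_\R)$ is a real analytic subset of $S\times S'$, hence a countable union of submanifolds. Let $E$ be the tangent space to one of these submanifolds at a point $(a,a')$. It is isotropic for $\operatorname{Per}^*q$ for every pair in $\m C$, and by linearity for every pair in $\m C_\R$.

Nondegeneracy of $\operatorname{per}^*q_c$ on $T_aS$ is a Zariski open condition on $\m C_\R$. It is nonempty, by Lemma \ref{family}(b) and because $\m C$ surjects onto the first summand. The same holds for $T_{a'}S'$. A general pair thus gives a symplectic form on $T_aS\oplus T_{a'}S'$ for which $E$ is isotropic. We conclude that $\dim_\R E\le\dim_\C S+\dim_\C S'$.
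\end{proof}

\subsection{Proofs of the results of the introduction}\label{proofs}

\begin{proof}[Proof of Theorem \ref{funct}]
We apply Theorem \ref{criterion} to the two Hitchin maps. Condition \eqref{bound} is Lemma \ref{growth}.

Let $(a,a')$ be a point of the correspondence at infinity $Z$, defined by $\rho_n\in M$ and $R_n\to\infty$. Apply \S\ref{persec} to the $\rho_n$ on $X$ and to the $\Phi(\rho_n)$ on $X'$, with the same ultrafilter. We obtain representations $\rho$ of $\Gamma$ and $\rho'$ of $\Gamma'$ over the same field $\K$. By \eqref{trace}, we have $\tr\rho'=\tr(\rho\circ\varphi)$. Proposition \ref{kappa}(a) gives $\kappa(\rho')=\varphi^*\kappa(\rho)$. By Theorem \ref{periods}, the point $a$ represents $\kappa(\rho)$ and $a'$ represents $\kappa(\rho')$. Thus $Z\subseteq\m R(\varphi)$, and $Z$ is semismall by Proposition \ref{isotropy}. This proves (i).

Suppose that $\varphi$ is an isomorphism. Lemma \ref{growth} applies to $\varphi^{-1}$ as well. Since a point represents at most one class, we have $ZZ^t\subseteq\m R(\mathrm{id}_\Gamma)$ and $Z^tZ\subseteq\m R(\mathrm{id}_{\Gamma'})$, for the pairs $(X,X)$ and $(X',X')$ respectively. Both sets are therefore semismall, and (ii) follows.
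\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be a constant sheaf, or the direct sum of the intersection complexes of the irreducible components. In both cases $F$ depends only on the underlying topological space; see \cite{GM} and, for the irreducible components, \cite[Lemma 4.1.3]{dCM}. On each of $M_D(X,G)$ and $M_D(X',G)$, it is constructible for a $\Gm$-invariant stratification. By Fact \ref{proj}, it is both $X$-admissible and $X'$-admissible. We conclude by Theorem \ref{funct}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cons}]
In a smooth projective family, the local systems formed by the cohomology groups of the moduli spaces are trivialized locally by identifying the fundamental groups of nearby fibers \cite[\S4.1]{dCM}. Hence (i) follows from Theorem \ref{main}. Part (ii) is the case $X'=X$ of that theorem. A map of nonzero degree is surjective on rational homology. By Hopf's theorem, it is then surjective on $H_2(-,\Q)$ of the fundamental groups, so (iii) follows from Theorem \ref{funct}(i).
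\end{proof}

\end{document}
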